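\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\Id}{\boldsymbol{I}}
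\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent$\boldsymbol{#1^o}$.}
\newcommand{\learner}{\textit{Learner}}
\newcommand{\auditor}{\textit{Auditor}}

\title{Optimal Model Discrimination and Verification\\ for Arbitrary Convex Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex loss and two unknown distributions define two population risk minimizers in $\R^d$. Ostrovskii, Ndaoud, Javanmard and Razaviyayn posed the following question and answered it for well-specified linear regression:
\begin{quote}
\emph{Given one of the two minimizers, how many observations does it take to tell which distribution it belongs to?}
\end{quote}
We find the minimax answer over all convex losses. Suppose that the models lie in a known convex body, that the gradient has a bounded fourth moment in the norm defined by this body, and that the models are $\Delta$ apart in excess risk. Then the sample complexity is of order $d^{2/3}/\Delta^{4/3}+\sqrt d/\Delta^2$, whereas learning takes $d/\Delta^2$. The upper bound holds for every loss and every geometry, under arbitrary misspecification, with no knowledge of covariances or noise levels. For bounded gradients we also obtain (i) the optimal dependence on the error probability, down to $\exp(-d^{1/4})$, and (ii) the optimal rate $\min\{d^{2/3}/\Delta^{4/3},d^{3/4}/\Delta\}$ for generalized linear models. Finally, with the help of an untrusted data set, $O(\sqrt d/\Delta^2)$ trusted observations suffice to verify a near-optimal solution of any Lipschitz convex learning problem. This bound is optimal too.
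\end{abstract}

\section{Introduction}

Checking an answer is often cheaper than finding it. Learning a distribution on $d$ points takes order $d$ observations, while deciding whether two unknown distributions coincide takes order $d^{2/3}$ \cite{BFRSW,Val,CDVV}. In regression with a known design covariance, order $\sqrt d$ observations reveal the presence of a signal \cite{ITV,KV}. Ostrovskii et al.~\cite{ONJR} pointed out a use for such gaps: an auditor can identify a proprietary model from a sample too small to reconstruct it. They called this task \emph{model discrimination} and asked for its sample complexity under a general convex loss.

With fewer observations than parameters, the guarantees of \cite{ONJR} need a linear or generalized linear model that is nearly well specified. They also need a known noise level or repeated labels at the same design point. We show that a gap persists without any of this:
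\begin{equation}
\parbox{0.85\linewidth}{\emph{Whatever the convex loss, and whatever the norm in which it is Lipschitz, checking that a model in $\R^d$ is optimal is no harder than checking that two distributions on $d$ points are equal.}}
\tag{$\star$}\label{eq:star}
\end{equation}

\paragraph{Problem formulation.}
Let $\ell:\R^d\times\cZ\to\R$ be convex in its first argument. For $k\in\{0,1\}$, let the risk $L_k(\theta)=\E_{z\sim\Prob_k}[\ell(\theta,z)]$ be finite, and let $\theta_k$ minimize it over $\R^d$. We are given $\theta^*\in\{\theta_0,\theta_1\}$ and independent i.i.d.~samples of sizes $n_0,n_1$ from $\Prob_0,\Prob_1$. We must test
\[
\cH_0:\theta^*=\theta_0\qquad\text{against}\qquad\cH_1:\theta^*=\theta_1
\]
under the separation condition
\begin{equation}\label{eq:sep}
\min\{L_0(\theta_1)-L_0(\theta_0),\;L_1(\theta_0)-L_1(\theta_1)\}\ge\Delta>0 .
\end{equation}
The \emph{error} of a test is the larger of its two error probabilities. We call $\Prob_k$ \emph{matching} if $\theta_k=\theta^*$ and \emph{mismatched} otherwise, and write $\bar\theta$ for the minimizer other than $\theta^*$.

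We assume that $\ell(\cdot,z)$ is differentiable at $\theta^*$ and put $g=g(z)=\nabla\ell(\theta^*,z)$. We also assume that $\theta_0,\theta_1$ lie in a known convex body $\Theta$ (compact, with nonempty interior). Its shape is arbitrary, and it defines the norm
\[
\|w\|_\Theta=\max_{\theta,\theta'\in\Theta}\ip{w}{\theta-\theta'} .
\]
We work under one of the following two conditions.
\begin{assumption}\label{ass:four}
$\E\|g\|_\Theta^4\le1$ under both $\Prob_0$ and $\Prob_1$.
\end{assumption}
\begin{assumption}\label{ass:bdd}
$\|g\|_\Theta\le1$ almost surely under both $\Prob_0$ and $\Prob_1$.
\end{assumption}
If the loss is $G$-Lipschitz in some norm and $\Theta$ has diameter $D$ in that norm, then Assumption~\ref{ass:bdd} holds for $\ell/(GD)$. This is the usual normalization of stochastic convex optimization. Some prior information such as $\Theta$ is necessary: without it, fewer than $d$ observations can be useless (Proposition~\ref{prop:nogap}).

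\subsection{Testing protocol and non-disclosure property}

We keep the roles introduced in \cite{ONJR}. \learner{} owns $\theta^*$, and \auditor{} chooses the sample sizes. \learner{} computes a score for each sample and reports which score is smaller. Our scores depend on $\theta^*$ only through the gradients $g(z_i)$. Non-disclosure means that the samples and the verdict do not allow anyone to recover the model that they do not already hold. As in \cite{ONJR}, this is a minimax statement (Proposition~\ref{prop:recovery}).

In Section~\ref{sec:untrusted} we study a second protocol. There the goal is soundness against a dishonest \learner{}, and non-disclosure is not required.

\subsection{Applications}

\paragraph{Auditing data deletion and group representation.}
In these applications from \cite{ONJR}, $\Prob_0$ and $\Prob_1$ are different mixtures of subpopulations. Such mixtures are rarely well specified, and one can seldom draw a second label for the same individual. Our tests need neither.

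\paragraph{Certifying a model trained on outside data.}
A data set that has been bought or scraped may be corrupted in any way. Theorem~\ref{th:verify} certifies a model trained on it using quadratically fewer clean observations, in terms of $d$, than training would need.

\subsection{Overview of technical contributions, literature and paper organization}

In Section~\ref{sec:convex} we prove \eqref{eq:star}. With $t=\log(1/\delta)$, discrimination with error $\delta$ is possible for every $(\ell,\Theta)$ as soon as $\max\{n_0,n_1\}$ exceeds a constant multiple of
\begin{equation}\label{eq:rate}
\frac{d^{2/3}t^{1/3}}{\Delta^{4/3}}+\frac{\sqrt{dt}}{\Delta^2}.
\end{equation}
This holds for $\delta=0.05$ under Assumption~\ref{ass:four}, and for $\exp(-3d^{1/4})\le\delta\le0.05$ under Assumption~\ref{ass:bdd}. A matching lower bound holds already for least squares.

In Section~\ref{sec:glm} we treat generalized linear models (GLMs) with arbitrary design and misspecification. Their sample complexity is of order $\min\{d^{2/3}/\Delta^{4/3},\,d^{3/4}/\Delta\}$. Hence the rate $\sqrt d/\Delta$, obtained in \cite{ONJR} as an asymptotic result for general $M$-estimators, cannot hold uniformly over designs, even as $\Delta\to0$.

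In Section~\ref{sec:untrusted} we show that untrusted data remove the first term of \eqref{eq:rate}. That result also covers nonsmooth losses, constrained minimizers and approximately optimal models. Thus, for constant $\Delta$, the costs of learning, testing and assisted verification are of order $d$, $d^{2/3}$ and $d^{1/2}$.

Our optimality claims concern the worst case over $(\ell,\Theta)$, and particular problems can be easier. We do not determine the rate for smaller $\delta$, nor the cost of computing the John ellipsoid of a general body. Complete proofs are in the appendices.

\paragraph{Related work.}
For well-specified Gaussian linear models of rank $r$ with known noise variances, \cite{ONJR} obtain the rate $\min\{1/\Delta^2,\sqrt r/\Delta\}$. Kong and Valiant \cite{KV} estimate the explained variance from $o(d)$ observations with an unknown covariance. They assume a linear model with independent noise, a Euclidean bound on the parameter, and a design that is a linear image of independent coordinates.

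Closeness testing on $d$ points is the special case $\Theta=[-\frac12,\frac12]^d$, $g\in\{0,\pm e_1,\dots,\pm e_d\}$ of the mean testing problem below. For that case, \eqref{eq:rate} is due to \cite{CDVV} for constant $\delta$ and to \cite{DGKPP} for all $\delta$. The rate of Section~\ref{sec:glm} is that of closeness testing in Hellinger distance \cite{DK,DKW}. Our testing lower bounds adapt the constructions of \cite{Pan,Val,CDVV,DK,DGKPP}. What is new is that the same rates are \emph{attainable} for all norms, all distributions and all convex losses.

Our score is a regularized Hotelling statistic. Such statistics are used in kernel two-sample testing \cite{HBM,HSL}, and their unregularized versions in Euclidean mean testing \cite{CQ,BF}. On a discrete alphabet the regularization amounts to the flattening technique of \cite{DK}. John's ellipsoid is a standard tool for estimation in general norms; see, e.g., \cite{FGV}. Our leave-two-out bound is in the spirit of the leave-one-out analysis of ridge regression in \cite{MR}.

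Section~\ref{sec:untrusted} belongs to PAC verification, introduced in \cite{GRSY}. Distribution-free protocols that save trusted observations are known for unions of intervals, for statistical query algorithms whose queries generate small partitions \cite{MS}, and for disjoint unions of rectangles \cite{BDF}. See \cite{NK} for certificates of general statistical query algorithms. We know of no earlier $o(d)$ bound for general convex learning. We use the accuracy certificates of \cite{NOR}, and our lower bound there follows the one in \cite{MS}.

\paragraph{Notations.}
$C,c,C_0,C_1$ are positive absolute constants; $C$ and $c$ may change from line to line. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $B_2$ for the Euclidean unit ball, and $e_j$ for the coordinate vectors.

\section{General convex losses}\label{sec:convex}

\subsection{Basic test and statistical guarantee}

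By John's theorem \cite{Ball}, every centrally symmetric convex body in $\R^d$ has a linear image lying between $B_2$ and $\sqrt d\,B_2$. We apply this to $\Theta-\Theta$, and \emph{from now on use the resulting coordinates}. In them,
\begin{equation}\label{eq:john}
\|w\|\le\|w\|_\Theta\quad\text{for all }w\in\R^d,\qquad \|\theta-\theta'\|^2\le d\quad\text{for all }\theta,\theta'\in\Theta .
\end{equation}

Let $\mu=\E[g]$ and $u=\theta^*-\bar\theta$. By monotone convergence of difference quotients, $\mu$ is the gradient of the risk at $\theta^*$. So $\mu=0$ under the matching distribution. Under the mismatched one, convexity and \eqref{eq:sep} give
\begin{equation}\label{eq:alt}
\ip{\mu}{u}\ge\Delta,\qquad\|u\|^2\le d,\qquad \E\ip{g}{u}^2\le v,
\end{equation}
where we can always take $v=1$. In particular, $\Delta\le1$.

Given $2m$ observations with gradients $g_1,\dots,g_{2m}$ and a parameter $\lambda\ge1$, define
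\begin{equation}\label{eq:score}
\tilde g_i=\frac{g_i}{\max\{1,\|g_i\|/\sqrt\lambda\}},\qquad
\bM=\lambda\Id+\sum_{i=m+1}^{2m}\tilde g_i\tilde g_i^\top,\qquad
\wh S=\sum_{1\le i\ne j\le m}g_i^\top\bM^{-1}g_j .
\end{equation}
The score $\wh S$ is a debiased Newton decrement in which a regularized empirical Fisher matrix replaces the Hessian. Take $m=\lfloor\max\{n_0,n_1\}/2\rfloor$. When $n_0=n_1$, we compare the scores of the two samples:
\begin{equation}\label{eq:test}
\wh T=\ind\{\wh S_0\ge\wh S_1\}.\tag{\textsf{Ridge}}
\end{equation}
When $n_0\ne n_1$, we use only the larger sample, and declare it matching if its score is below a threshold $\tau$. We refer to both variants as \eqref{eq:test}.

\begin{proposition}\label{prop:score}
Let $m\ge2$, $\E\|g\|^4\le1$, $\tau>0$, and
\[
\sigma^2\ \ge\ \min\Big\{d,\frac m\lambda\Big\}+\frac m{\lambda^2}\,\E\big[\|g\|^4\ind\{\|g\|^2>\lambda\}\big].
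\]
If $\mu=0$, then $\Prob[\wh S\ge\tau]\le32\sigma^2/\tau^2$. If \eqref{eq:alt} holds, then
\[
\Prob[\wh S\le\tau]\le\frac{2\tau}{s_0}+\frac{32\sigma}\tau+\frac{32\sigma^2}{\tau^2},
\qquad\text{where}\quad s_0=\frac{m(m-1)\Delta^2}{\lambda d+mv}.
\]
\end{proposition}

We take $\tau=2000\sigma$. Either variant of the test errs only if a matching score is at least $\tau$ or a mismatched score is at most $\tau$. Hence
\begin{equation}\label{eq:suff}
s_0\ge2\cdot10^5\,\sigma\quad\Longrightarrow\quad\text{the error of \eqref{eq:test} is at most }0.05 .
\end{equation}

\begin{theorem}\label{th:main}
Grant Assumption~\ref{ass:four}. Test \eqref{eq:test} with $\lambda=\max\{1,m/d\}$ and $\sigma^2=2\min\{m,d\}$ has error at most $0.05$ whenever
\[
\max\{n_0,n_1\}\ge C\bigg(\frac{d^{2/3}}{\Delta^{4/3}}+\frac{\sqrt d}{\Delta^2}\bigg).
\]
\end{theorem}

The test does not use $\Delta$. To see where the exponent comes from, let $m\le d$. In John's coordinates the mean may be as short as $\Delta/\sqrt d$. The raw sum $\sum g_i^\top g_j$ then has mean about $m^2\Delta^2/d$ and may fluctuate by $m$, so it needs $m\ge d/\Delta^2$. Fluctuations this large come from a few directions of high variance, and the other half of the sample finds those directions. Inserting $\bM^{-1}$ cuts the fluctuations to $\sqrt m$. It preserves the order of the signal, because $u$ is a direction of bounded variance: $\E[u^\top\bM u]\le 2d$. Solving $m^2\Delta^2/d=\sqrt m$ gives the first term.

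\begin{remark}
The proof uses only $\E\|g\|^4\le1$ and \eqref{eq:alt}. If these hold in some Euclidean norm with $\|u\|^2\le\kappa$, where $\kappa\ge1$, then $\kappa$ can replace $d$ throughout Theorem~\ref{th:main}. For example, $\kappa=d^{1-2/p}$ when $\Theta$ is an $\ell_p$-ball with $p\ge2$.
\end{remark}

\subsection{Discussion of implications}

\paragraph{Model non-disclosure.}
The following family also underlies our lower bounds. Let $\Theta=[-\frac12,\frac12]^d$, so that $\|\cdot\|_\Theta$ is the $\ell_1$-norm. Let $z=(x,y)$ with $x\in\{0,e_1,\dots,e_d\}$ and $y\in\{\pm1\}$. For $b\in(0,1]$ and $\eps\in\{0,\pm1\}^d$, put
\begin{equation}\label{eq:family}
\ell_b(\theta,z)=-y\ip x\theta+b\ip x\theta^2,\qquad\E[y|x]=b\ip x\eps .
\end{equation}
Up to scaling and a term free of $\theta$, this is least squares with response $y/(2b)$. The minimizer is $\eps/2$, and the excess risk of $\theta$ is $b\sum_j\Prob[x=e_j](\theta_j-\eps_j/2)^2$. Write $\Prob_\eps^{p}$ for the law with $\Prob[x=e_j]=p/d$ for all $j$.

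\begin{proposition}\label{prop:recovery}
Let $4\Delta\le v\le1$, $p=v$ and $b=4\Delta/v$. Let $\eps$ be uniform on $\{\pm1\}^d$, so that the model $\theta=0$ has excess risk $\Delta$ under $\Prob^p_\eps$. Every estimator based on $n$ observations from $\Prob^p_\eps$ and one arbitrary extra bit has expected excess risk at least
\[
\Delta\Big(1-\frac{32\,n\Delta^2}{vd}-\frac2d\Big).
\]
\end{proposition}

So recovery needs order $vd/\Delta^2$ observations. At the sample size of Theorem~\ref{th:main} (with $v=1$), or of Theorem~\ref{th:variance} below, the bound is $\Delta(1-O(d^{-1/4}))$. The sample and the verdict then improve on a blind guess by a vanishing fraction.

\paragraph{Two-sample testing.}
Let $\mathcal F$ be a class of functions $\cZ\to[-1,1]$ whose span has dimension $d$ and basis $\psi=(\psi_1,\dots,\psi_d)$. Apply John's theorem to the closed convex hull of $\pm\mathcal F$, and Proposition~\ref{prop:score} to $g=(\psi(z)-\psi(z'))/2$ with $z\sim P$, $z'\sim Q$. The sample size of Theorem~\ref{th:main} then distinguishes $P=Q$ from $\sup_{f\in\mathcal F}|\E_Pf-\E_Qf|\ge\Delta$. The upper bound of \cite{CDVV} is the case $|\cZ|=d$.

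\paragraph{Necessity of prior information.}
The next result is a variant of a lower bound in \cite{KV}. It shows that the resampling assumption of \cite{ONJR} cannot simply be dropped.

\begin{proposition}\label{prop:nogap}
Consider the squared loss and well-specified Gaussian linear models with arbitrary parameters, unknown nonsingular design covariance, and unknown noise variances in $[\frac12,1]$. If $\Delta\le\frac12$ and $n_0+n_1<d$, then every test has worst-case error at least $\frac12$.
\end{proposition}

\subsection{High confidence}

A majority vote reaches error $\delta$ at the price of a factor $\log(1/\delta)$. A modified score does better. Let $t=\log(10/\delta)$, $m=\lfloor\max\{n_0,n_1\}/3\rfloor$ and $\lambda=\max\{1,m/d\}$. Split a sample into parts $I_1,I_2,I_3$ of size $m$, and set
\begin{equation}\label{eq:mom}
\bM=\lambda\Id+\sum_{i\in I_1}g_ig_i^\top,\qquad a=\bM^{-1}\sum_{i\in I_2}g_i,\qquad
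\wh S=m\cdot\mathrm{MoM}\big(\ip a{g_i}:i\in I_3\big).
\end{equation}
Here MoM is the median of the means of $\lceil8t\rceil$ groups of equal size.

\begin{theorem}\label{th:conf}
Grant Assumption~\ref{ass:bdd}, and let $\delta\le0.05$. Test \eqref{eq:test} with the scores \eqref{eq:mom}, and with the threshold given in Appendix~\ref{app:conf}, has error at most $\delta$ whenever
\[
\max\{n_0,n_1\}\ge C\bigg(\frac{d^{2/3}t^{1/3}}{\Delta^{4/3}}+\frac{\sqrt{dt}}{\Delta^2}+\frac t{\Delta^2}+\frac{\sqrt{dt(t+\log d)}}\Delta\bigg).
\]
If $\delta\ge\exp(-3d^{1/4})$, the last two terms can be omitted.
\end{theorem}

\subsection{Lower bound}

\begin{theorem}\label{th:lower}
Let $\Theta=[-\frac12,\frac12]^d$, $\theta^*=0$, $\delta\le0.05$, $t=\log(1/\delta)$, and $24\Delta\le v\le1$. Take the loss $\ell_b$ with $b=24\Delta/v$. If
\begin{equation}\label{eq:lower}
\max\{n_0,n_1\}\le c\bigg(\min\bigg\{\frac{d^{2/3}t^{1/3}}{\Delta^{4/3}},\frac{d^{3/4}t^{1/4}}\Delta\bigg\}+\frac{v\sqrt{dt}}{\Delta^2}\bigg),
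\end{equation}
then every test has error greater than $\delta$ on some pair $(\Prob_0,\Prob_1)$ that satisfies \eqref{eq:sep}, \eqref{eq:alt} and Assumption~\ref{ass:bdd}. For $\Delta\le1/240$, the same conclusion holds in well-specified logistic regression with $\|x\|_\Theta\le1$, with $v$ replaced by $\Delta$ in \eqref{eq:lower}.
\end{theorem}

For $v=1$, the right-hand side of \eqref{eq:lower} has the order of \eqref{eq:rate}. Indeed, $d^{2/3}t^{1/3}/\Delta^{4/3}$ is the geometric mean of the other two expressions in \eqref{eq:lower}, with weights $\frac23$ and $\frac13$. Theorems~\ref{th:main}--\ref{th:lower} therefore determine, up to constants, the whole region of sufficient pairs $(n_0,n_1)$.

\section{Generalized linear models}\label{sec:glm}

When the loss has curvature, the variance bound $v$ in \eqref{eq:alt} shrinks with $\Delta$. To benefit from this we keep $\lambda=1$ even for $m>d$. The matrix $\bM$ need not then be spectrally close to its mean, but Proposition~\ref{prop:score} does not require that.

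\begin{theorem}\label{th:variance}
Grant Assumption~\ref{ass:bdd} and \eqref{eq:alt}. Test \eqref{eq:test} with the scores \eqref{eq:score}, $\lambda=1$ and $\sigma^2=\min\{m,d\}$ has error at most $0.05$ whenever
\[
\max\{n_0,n_1\}\ge C\bigg(\min\bigg\{\frac{d^{2/3}}{\Delta^{4/3}},\frac{d^{3/4}}\Delta\bigg\}+\frac{v\sqrt d}{\Delta^2}\bigg).
\]
\end{theorem}

This test uses neither $\Delta$ nor $v$. By Theorem~\ref{th:lower}, it is optimal simultaneously for all $24\Delta\le v\le1$.

\begin{corollary}\label{cor:glm}
Let $\ell(\theta,z)=\phi(\ip x\theta,y)$. Suppose that, almost surely, $\|x\|_\Theta\le1$, and the derivatives of $\phi$ in its first argument satisfy $|\phi'|\le1$ and $\phi''\ge\gamma>0$ on $\{\ip x\theta:\theta\in\Theta\}$. Then the test of Theorem~\ref{th:variance} has error at most $0.05$ whenever
\[
\max\{n_0,n_1\}\ge C\bigg(\min\bigg\{\frac{d^{2/3}}{\Delta^{4/3}},\frac{d^{3/4}}\Delta\bigg\}+\frac{\sqrt d}{\gamma\Delta}\bigg).
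\]
\end{corollary}

Nothing is assumed about the correctness of the model. For constant $\gamma$ the last term is dominated, and the logistic case of Theorem~\ref{th:lower}, in which $\gamma=1/5$, shows that the bound is optimal.

\section{Verification with an untrusted \learner{}}\label{sec:untrusted}

The first term of \eqref{eq:rate} is the cost of finding the directions of high variance. We now let \learner{} supply them, without trusting \learner{}. There is a single distribution $\Prob$ with finite risk $L$. We call $\theta\in\Theta$ \emph{$\Delta$-optimal} if $L(\theta)\le\min_\Theta L+\Delta$.

\begin{assumption}\label{ass:lip}
The loss is convex on $\Theta$ and has a measurable selection of subgradients $g(\theta,z)$ with $\|g(\theta,z)\|_\Theta\le1$ for all $\theta\in\Theta$ and $z\in\cZ$.
\end{assumption}

\paragraph{Test construction.}
\auditor{} holds a trusted i.i.d.~sample $z_1,\dots,z_n$ from $\Prob$. Without seeing it, \learner{} sends arbitrary points $z_1',\dots,z_N'$ and $z_1'',\dots,z_N''$ of $\cZ$. Put $D=d+1$. \auditor{} takes three steps.
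\begin{enumerate}
\item Fix $\vartheta_1\in\Theta$, run $\vartheta_{j+1}=\mathrm{Proj}_\Theta\big(\vartheta_j-\sqrt{d/N}\,g(\vartheta_j,z_j')\big)$, and let $\wh\theta=\frac1N\sum_{j\le N}\vartheta_j$. Define the following vectors in $\R^D$ and function on $\R^D$:
\[
w(z)=\frac1N\sum_{j=1}^N\begin{bmatrix}\ip{g(\vartheta_j,z)}{\vartheta_j-\vartheta_1}\\ g(\vartheta_j,z)\end{bmatrix},\qquad
u_\theta=\begin{bmatrix}1\\ \vartheta_1-\theta\end{bmatrix},\qquad
\Gamma(\cdot)=\max_{\theta\in\Theta}\ip\cdot{u_\theta}.
\]
\item Let $\wh\mu$ and $\wh\bS$ be the averages of $w(z_j'')$ and $w(z_j'')w(z_j'')^\top$. Put $\bM=\wh\bS+\Id/D$ and $y_i=\bM^{-1/2}(w(z_i)-\wh\mu)$.
\item Let $U$ and $V$ be the averages of $\ip{y_i}{y_j}$ and $\ip{y_i}{y_j}^2$ over $1\le i\ne j\le n$. Accept $\wh\theta$ if
\begin{equation}\label{eq:verify}
\Gamma(\wh\mu)\le\Delta/2,\qquad V\le1000D,\qquad U\le\Delta^2/16 .\tag{\textsf{Verify}}
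\end{equation}
\end{enumerate}

\begin{theorem}\label{th:verify}
Grant Assumption~\ref{ass:lip}, and let $\Delta\le1/4$, $n\ge C\sqrt d/\Delta^2$ and $N\ge Cd/\Delta^2$.
\begin{enumerate}
\item[(i)] If \learner{} sends i.i.d.~points from $\Prob$, then \eqref{eq:verify} accepts with probability at least $0.95$.
\item[(ii)] Whatever \learner{} sends, the probability of accepting a model that is not $\Delta$-optimal is at most $0.05$.
\end{enumerate}
Conversely, for some $(\ell,\Theta)$ satisfying Assumption~\ref{ass:lip}, every protocol with properties (i) and (ii), even an interactive one, needs $c\sqrt d/\Delta^2$ trusted observations and $cd/\Delta^2$ observations in total.
\end{theorem}

The idea is that $\Gamma(\E w)$ bounds the excess risk of $\wh\theta$, so it suffices to check one claimed mean in $\R^D$. \learner{} cannot choose $\bM$ so as to hide an error in this claim, because $u_\theta^\top\bM u_\theta\le2$ for every message. \learner{} can choose $\bM$ so as to inflate the noise in $U$, but $V$ detects this.

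Once $\wh\theta$ is accepted, any given $\theta^*\in\Theta$ can be compared with it using $O(1/\Delta^2)$ fresh observations, since their losses differ by at most one. This distinguishes an excess risk of at most $\Delta$ from one of at least $3\Delta$. It thus solves model discrimination for approximate and constrained minimizers as well.

\begin{thebibliography}{99}\small
\bibitem{ONJR} D.~Ostrovskii, M.~Ndaoud, A.~Javanmard, M.~Razaviyayn. Near-optimal procedures for model discrimination with non-disclosure properties. arXiv:2012.02901.
\bibitem{BFRSW} T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~Smith, P.~White. Testing closeness of discrete distributions. \emph{J.~ACM}, 2013.
\bibitem{Val} P.~Valiant. Testing symmetric properties of distributions. \emph{SIAM J.~Comput.}, 2011.
\bibitem{CDVV} S.-O.~Chan, I.~Diakonikolas, G.~Valiant, P.~Valiant. Optimal algorithms for testing closeness of discrete distributions. \emph{SODA}, 2014.
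\bibitem{ITV} Yu.~Ingster, A.~Tsybakov, N.~Verzelen. Detection boundary in sparse regression. \emph{Electron.~J.~Stat.}, 2010.
\bibitem{KV} W.~Kong, G.~Valiant. Estimating learnability in the sublinear data regime. arXiv:1805.01626.
\bibitem{DGKPP} I.~Diakonikolas, T.~Gouleakis, D.~Kane, J.~Peebles, E.~Price. Optimal testing of discrete distributions with high probability. \emph{STOC}, 2021.
\bibitem{DK} I.~Diakonikolas, D.~Kane. A new approach for testing properties of discrete distributions. \emph{FOCS}, 2016.
\bibitem{DKW} C.~Daskalakis, G.~Kamath, J.~Wright. Which distribution distances are sublinearly testable? \emph{SODA}, 2018.
\bibitem{Pan} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans.~Inf.~Theory}, 2008.
\bibitem{HBM} Z.~Harchaoui, F.~Bach, E.~Moulines. Testing for homogeneity with kernel Fisher discriminant analysis. \emph{NeurIPS}, 2007.
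\bibitem{HSL} O.~Hagrass, B.~Sriperumbudur, B.~Li. Spectral regularized kernel two-sample tests. arXiv:2212.09201.
\bibitem{CQ} S.~X.~Chen, Y.-L.~Qin. A two-sample test for high-dimensional data with applications to gene-set testing. \emph{Ann.~Statist.}, 2010.
\bibitem{BF} G.~Blanchard, J.-B.~Fermanian. Nonasymptotic one- and two-sample tests in high dimension with unknown covariance structure. arXiv:2109.01730.
\bibitem{FGV} V.~Feldman, C.~Guzm\'an, S.~Vempala. Statistical query algorithms for mean vector estimation and stochastic convex optimization. \emph{SODA}, 2017.
\bibitem{MR} J.~Mourtada, L.~Rosasco. An elementary analysis of ridge regression with random design. \emph{C.~R.~Math.}, 2022.
\bibitem{GRSY} S.~Goldwasser, G.~Rothblum, J.~Shafer, A.~Yehudayoff. Interactive proofs for verifying machine learning. \emph{ITCS}, 2021.
\bibitem{MS} S.~Mutreja, J.~Shafer. PAC verification of statistical algorithms. arXiv:2211.17096.
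\bibitem{BDF} M.~Bun, R.~Desai, R.~Ferreira Pinto Jr. Testing distributions against bounded distinguishers. arXiv:2607.15645.
\bibitem{NK} M.~Ngo, M.~P.~Kim. Publicly-verifiable certificates for statistical algorithms. arXiv:2607.15528.
\bibitem{NOR} A.~Nemirovski, S.~Onn, U.~Rothblum. Accuracy certificates for computational problems with convex structure. \emph{Math.~Oper.~Res.}, 2010.
\bibitem{Ball} K.~Ball. An elementary introduction to modern convex geometry. In \emph{Flavors of Geometry}, 1997.
\bibitem{Tropp} J.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found.~Comput.~Math.}, 2012.
\bibitem{Bous} O.~Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C.~R.~Math.}, 2002.
\bibitem{LM} G.~Lugosi, S.~Mendelson. Mean estimation and regression under heavy-tailed distributions: a survey. \emph{Found.~Comput.~Math.}, 2019.
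\end{thebibliography}

\appendix

\section{Proofs for upper bounds at fixed confidence}

We use Hoeffding's variance formula. For a symmetric kernel $h$, the average $U_h$ of $h(y_i,y_j)$ over distinct pairs of $m$ i.i.d.~variables satisfies
\begin{equation}\label{eq:hoeff}
\Var[U_h]\le\frac{4(m-2)\zeta_1+2\zeta_2}{m(m-1)},\qquad
\zeta_1=\E\big[\E[h(y_1,y_2)|y_1]^2\big],\quad\zeta_2=\E[h(y_1,y_2)^2].
\end{equation}
Let $h(y,y')=\ip y{y'}$, $\nu=\E y$ and $\bXi=\E[yy^\top]$. In this case
\begin{equation}\label{eq:zeta}
\E U_h=\|\nu\|^2,\qquad\zeta_1=\nu^\top\bXi\nu\le\|\nu\|^2\|\bXi\|_F,\qquad\zeta_2=\|\bXi\|_F^2 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:score}}

Define
\[
s=m(m-1)\,\mu^\top\bM^{-1}\mu,\qquad \Phi=m(m-1)\,\E\big[(g_1^\top\bM^{-1}g_2)^2\,\big|\,\bM\big].
\]
Applying \eqref{eq:hoeff}--\eqref{eq:zeta} to $y_i=\bM^{-1/2}g_i$, conditionally on $\bM$, gives
\begin{equation}\label{eq:condvar}
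\E[\wh S|\bM]=s,\qquad\Var[\wh S|\bM]\le4s\sqrt\Phi+2\Phi .
\end{equation}

\step1 We show that $\E\Phi\le16\sigma^2$. Relabel the observations that form $\bM$ as $3,\dots,m+2$. Let $G$ be the matrix with rows $\tilde g_1^\top,\dots,\tilde g_{m+2}^\top$, and let
\[
\bH=G(\lambda\Id+G^\top G)^{-1}G^\top,\qquad\bB=\big(\tilde g_i^\top\bM^{-1}\tilde g_j\big)_{i,j\in\{1,2\}} .
\]
By the Woodbury identity, the top left $2\times2$ block of $\bH$ is $\bB(\Id+\bB)^{-1}=\Id-(\Id+\bB)^{-1}$. Hence $H_{12}=B_{12}/\det(\Id+\bB)$. Since $\|\tilde g_i\|^2\le\lambda$, we have $B_{11},B_{22}\le1$. So the determinant is at most $4$, and $B_{12}^2\le16H_{12}^2$.

Put $r_i=\max\{1,\|g_i\|/\sqrt\lambda\}$, so that $g_i=r_i\tilde g_i$. The $m+2$ observations are exchangeable, whence
\[
\E\Phi\le16\,m(m-1)\,\E[r_1^2r_2^2H_{12}^2]=\frac{16\,m(m-1)}{(m+2)(m+1)}\,\E\sum_{i\ne j}r_i^2r_j^2H_{ij}^2 .
\]
We have $r_i^2r_j^2\le(r_i^4+r_j^4)/2$. Also $0\preceq\bH\preceq\Id$ gives $\sum_jH_{ij}^2\le H_{ii}\le1$. Therefore
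\[
\sum_{i\ne j}r_i^2r_j^2H_{ij}^2\le\sum_ir_i^4H_{ii}\le\Tr\bH+\sum_ir_i^4\ind\{r_i>1\}.
\]
Since $\Tr\bH\le\min\{d,\sum_i\|g_i\|^2/\lambda\}$ and $\E\|g\|^2\le1$, the right-hand side has expectation at most $\frac{m+2}m\sigma^2$. This proves the claim.

\step2 If $\mu=0$, then $s=0$. Chebyshev's inequality and \eqref{eq:condvar} give $\Prob[\wh S\ge\tau]\le2\E\Phi/\tau^2\le32\sigma^2/\tau^2$.

\step3 Suppose \eqref{eq:alt} holds. By the Cauchy--Schwarz inequality, $\mu^\top\bM^{-1}\mu\ge\Delta^2/(u^\top\bM u)$. Moreover, $\E[u^\top\bM u]\le\lambda d+mv$. Thus $\E[1/s]\le1/s_0$, and $\Prob[s<2\tau]\le2\tau/s_0$. On the event $\{s\ge2\tau\}$,
\[
\Prob[\wh S\le\tau|\bM]\le\frac{4\Var[\wh S|\bM]}{s^2}\le\frac{8\sqrt\Phi}\tau+\frac{2\Phi}{\tau^2}.
\]
Take expectations and use step $1^o$. \qed

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:variance} and Corollary~\ref{cor:glm}}

In Theorem~\ref{th:main} we have $m/\lambda^2\le\min\{m,d\}$, so $\sigma$ is admissible. Also $\lambda d+mv\le2\max\{m,d\}$. Hence
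\[
\frac{s_0}\sigma\ge\frac{c\,m^2\Delta^2}{\max\{m,d\}\sqrt{\min\{m,d\}}}=c\min\bigg\{\frac{m^{3/2}\Delta^2}d,\frac{m\Delta^2}{\sqrt d}\bigg\},
\]
and \eqref{eq:suff} applies.

In Theorem~\ref{th:variance} we have $\|g\|^2\le1=\lambda$, so $\sigma$ is again admissible. Condition \eqref{eq:suff} holds if $m^2\Delta^2\ge Cd\sqrt{\min\{m,d\}}$ and $m\Delta^2\ge Cv\sqrt d$. The first inequality follows from either $m\ge Cd^{2/3}/\Delta^{4/3}$ or $m\ge Cd^{3/4}/\Delta$.

For Corollary~\ref{cor:glm}, let $\Delta'\ge\Delta$ be the excess risk of $\theta^*$ under the mismatched distribution. Since $\bar\theta$ is a minimizer and $\phi''\ge\gamma$, we have $\Delta'\ge\frac\gamma2\E\ip xu^2\ge\frac\gamma2\E\ip gu^2$. So \eqref{eq:alt} holds with $\Delta'$ in place of $\Delta$ and with $v=2\Delta'/\gamma$. The sample size that Theorem~\ref{th:variance} then requires is decreasing in $\Delta'$. \qed

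\section{Proof of Theorem~\ref{th:conf}}\label{app:conf}

We use three known inequalities.
\begin{enumerate}
\item[(a)] Matrix Chernoff bound \cite{Tropp}. Let $X_i$ be independent $d\times d$ matrices with $0\preceq X_i\preceq\Id/\Lambda$ and $\sum\E X_i=\Id$. Then $\sum X_i\succeq\Id/2$ with probability at least $1-de^{-\Lambda/8}$.
\item[(b)] Bousquet's inequality \cite{Bous}. Let $\xi_1,\dots,\xi_m$ be i.i.d.~centered vectors in a Euclidean space. Suppose that $\|\xi_i\|\le B$, $m\E\|\xi_i\|^2\le V_1$, and $m\E\ip e{\xi_i}^2\le V_2$ for all unit vectors $e$. Then $\|\sum\xi_i\|\le C(\sqrt{V_1}+\sqrt{V_2t}+Bt)$ with probability at least $1-e^{-t}$.
\item[(c)] Median of means \cite{LM}. For $m\ge Ct$ i.i.d.~variables of variance $\varsigma^2$, the MoM estimate with $\lceil8t\rceil$ groups is within $C\varsigma\sqrt{t/m}$ of the mean with probability at least $1-e^{-t}$.
\end{enumerate}
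We apply these five times, so all bounds below hold together with probability at least $1-5e^{-t}=1-\delta/2$. Put $\bS=\E[gg^\top]$, $\bar m=\min\{m,d\}$, and
\[
\Lambda=\lambda+8(t+\log d),\qquad\alpha=2\Lambda/\lambda,\qquad
\bW=(\Lambda\Id+m\bS)^{-1/2},\qquad\bA=m\bM^{-1/2}\bS\bM^{-1/2}.
\]
Note that $t/\lambda\le\alpha$ and $\sqrt m/\lambda\le\sqrt{\bar m}$.

\step1 We bound $\bA$. Apply (a) to the matrices $\bW g_ig_i^\top\bW$, $i\in I_1$, together with $\Lambda\bW^2$ cut into $\lceil\Lambda\rceil$ equal summands. This gives $\Lambda\Id+\sum_{I_1}g_ig_i^\top\succeq\bW^{-2}/2$. Hence $\bM\succeq\bW^{-2}/\alpha$, and
\[
\|\bM^{-1/2}\bW^{-1}\|^2\le\alpha,\qquad\|\bA\|\le\alpha .
\]
Next apply (b), in the Frobenius norm, to $\bW(g_ig_i^\top-\bS)\bW$. We may take $B=2/\Lambda$ and $V_1=m/\Lambda^2$. We may also take $V_2=1/\Lambda$, because for $\|E\|_F=1$,
\[
m\,\E(g^\top\bW E\bW g)^2\le\frac m\Lambda\,\E\|E\bW g\|^2\le\frac{\|m\bW\bS\bW\|}\Lambda\le\frac1\Lambda .
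\]
Since $t\le\Lambda$, the matrix $R=\sum_{I_1}g_ig_i^\top-m\bS$ satisfies $\|\bW R\bW\|_F\le C(\sqrt m/\Lambda+1)$. The matrix $\bM^{-1/2}(\sum_{I_1}g_ig_i^\top)\bM^{-1/2}$ has eigenvalues in $[0,1]$ and trace at most $\bar m$. Consequently,
\[
\|\bA\|_F\le\sqrt{\bar m}+\alpha\|\bW R\bW\|_F\le C(\sqrt{\bar m}+\alpha).
\]

\step2 Condition on $\bM$. Let $s=m^2\mu^\top\bM^{-1}\mu$ and $\xi=\sum_{I_2}(g_i-\mu)$. Then $m\ip a\mu=s+m\mu^\top\bM^{-1}\xi$. Apply (b) to the last term, with $V_1=V_2=\alpha s$ and $B=2\sqrt{s/\lambda}$. Using $t/\lambda\le\alpha$, we get
\[
|m\ip a\mu-s|\le C\sqrt{t\alpha s}.
\]
Next, $\sqrt{m\,a^\top\bS a}=\|\bA^{1/2}\bM^{-1/2}(m\mu+\xi)\|$. The term with $m\mu$ contributes at most $\sqrt{\alpha s}$. To the term with $\xi$ apply (b), with $V_1=\|\bA\|_F^2$, $V_2=\alpha^2$ and $B=2\sqrt{\alpha/\lambda}$. This yields
\[
\sqrt{m\,a^\top\bS a}\le C\big(\sqrt{\alpha s}+\sqrt{\bar m}+\alpha\sqrt t\big).
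\]

\step3 Condition also on $a$. By (c), $|\wh S-m\ip a\mu|\le C\sqrt{t\,m\,a^\top\bS a}$. Altogether,
\[
|\wh S-s|\le C\big(\sqrt{t\alpha s}+\sqrt{t\bar m}+t\alpha\big)\le\frac s2+\frac\tau2,
\qquad\text{where}\quad\tau:=C_1\big(\sqrt{t\bar m}+t\alpha\big)
\]
and $C_1$ is large enough. This $\tau$ is the threshold of the test. A matching score has $s=0$, and so lies below $\tau$. A mismatched score exceeds $\tau$ if $s>3\tau$. In the mismatched case $u^\top\bM u\le\lambda d+m\le2\lambda d$, so $s\ge m^2\Delta^2/(2\lambda d)$. It therefore suffices that
\[
m^2\Delta^2\ge C\Big[\max\{m,d\}\big(\sqrt{t\bar m}+t\big)+dt(t+\log d)\Big],
\]
and the assumed sample size ensures this.

Finally, if $t\le Cd^{1/4}$, then $t\le C\sqrt{dt}$ and $t^{1/6}\sqrt{t+\log d}\le Cd^{1/6}$. So the last two terms in the theorem are dominated by the first two. \qed

\section{Proofs for lower bounds}

\subsection{Proof of Theorem~\ref{th:lower}}

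We may assume that $n_0=n_1=n$, and we may treat the two summands in \eqref{eq:lower} separately.

\step1 \emph{Admissible pairs.} Use the label law in \eqref{eq:family}. The matching distribution has $\eps=0$, and the mismatched one has $\eps\ne0$. Suppose that, for some $p\le1$:
\begin{itemize}
\item both distributions give every $e_j$ mass at least $p/(3d)$;
\item at least $d/2$ of the $\eps_j$ are nonzero, and the corresponding $e_j$ have total mass at most $p$ under the mismatched distribution.
\end{itemize}
For the loss $\ell_b$ we have $g=-yx$, so Assumption~\ref{ass:bdd} holds. Both excess risks in \eqref{eq:sep} are at least $pb/24$, and $\E\ip gu^2\le p/4$. We take $p=v$ and $b=24\Delta/v$.

For the logistic loss $\log(1+e^{-y\ip x\theta})$, take $b=\tanh(1/4)$. The model is then well specified with parameter $\eps/2$, and $g=-yx/2$. The second derivative of the loss is at least $1/5$ on $[-\frac12,\frac12]$, so both excess risks are at least $p/240$. We take $p=240\Delta$. In both cases $pb\le60\Delta$.

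\step2 \emph{Reduction to one sample.} Draw the matching and the mismatched distribution from independent priors. Let $Q$ and $Q'$ be the resulting laws of their samples. We must test $Q\otimes Q'$ against $Q'\otimes Q$. The Hellinger affinity of these two laws is the square of the affinity of $Q$ and $Q'$. By Jensen's inequality, this square is at least $1/(1+\chi^2(Q'\|Q))$. By Le Cam's inequality, the error probabilities of any test sum to at least $\frac12(1+\chi^2(Q'\|Q))^{-2}$. Since $t\ge\log20$,
\begin{equation}\label{eq:lecam}
\log(1+\chi^2(Q'\|Q))\le t/20\quad\Longrightarrow\quad\text{the sum is at least }\tfrac12e^{-t/10}>7\delta .
\end{equation}

\step3 \emph{The second summand.} Take $\Prob^p_0$ as the matching distribution. Take $\Prob^p_\eps$, with $\eps$ uniform on $\{\pm1\}^d$, as the mismatched one. With $\eps'$ an independent copy of $\eps$,
\begin{equation}\label{eq:paninski}
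1+\chi^2(Q'\|Q)=\E\Big(1+\frac{pb^2}d\ip\eps{\eps'}\Big)^n\le\cosh^d\Big(\frac{npb^2}d\Big)\le\exp\Big(\frac{n^2p^2b^4}{2d}\Big).
\end{equation}
So \eqref{eq:lecam} applies when $n\le c\sqrt{dt}/(pb^2)$. This is the second summand, for both losses.

\step4 \emph{The first summand.} Let
\[
N=c_0\min\{d^{2/3}t^{1/3}/\Delta^{4/3},\;d^{3/4}t^{1/4}/\Delta\},
\]
where $c_0\le1$ is a small absolute constant. If $d<C_0t$, then $N\le C_0^{1/4}\sqrt{dt}/\Delta$, and step $3^o$ suffices. So let $d\ge C_0t$. We choose $C_0$ after $c_0$, large enough that $\bar N:=\min\{d,N\}\ge3t$.

Under both priors, each coordinate is independently \emph{heavy} with probability $q=\bar N/(100d)$, and \emph{light} otherwise. Give $x=0$ weight $1$, each light $e_j$ weight $p/d$, and each heavy $e_j$ weight $p/d+1/N$. Normalizing the weights gives the law of $x$. Under the mismatched prior, $\eps_j$ is an independent uniform sign for light $j$, and is zero for heavy $j$.

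By the Chernoff bound, there are fewer than $\bar N/2$ heavy coordinates except with probability $(e/50)^{\bar N/2}\le\delta/2$. On this event the total weight lies in $[1,3]$. If the event occurs for both distributions, the conditions of step $1^o$ hold.

Now replace each sample by a Poisson sample, in which the number of occurrences of each $x$ has mean $N$ times its weight. Such a sample has at least $N/10$ points except with probability $e^{-N/2}\le\delta/2$. Given its size, its points in random order are i.i.d.~from the normalized law. Hence a test with error at most $\delta$ for $n\le N/10$ yields a test for the Poisson samples whose error probabilities sum to at most $6\delta$. To reach a contradiction, it remains to verify the premise of \eqref{eq:lecam} for the Poisson samples.

The coordinates are independent, and the observations at $x=0$ have the same law under both priors. Let $\eta=Np/d$. Let $P_\eta$ be the law of a $\Poi(\eta)$ number of fair labels. Let $P'_\eta$ be the corresponding law when the labels have mean $\pm b$ with a common random sign. The two laws of one coordinate are
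\[
(1-q)P_\eta+qP_{\eta+1}\qquad\text{and}\qquad(1-q)P'_\eta+qP_{\eta+1}.
\]
Given that there are $k$ labels, the $\chi^2$-divergence of $P'_\eta$ from $P_\eta$ is $\chi_k=\frac12[(1+b^2)^k+(1-b^2)^k]-1$. With $\eta'=\eta^2/(\eta+1)$, the divergence for one coordinate is therefore at most
\[
\frac1q\sum\frac{(P'_\eta-P_\eta)^2}{P_{\eta+1}}
=\frac1q\sum_{k\ge0}\frac{\Poi_\eta(k)^2}{\Poi_{\eta+1}(k)}\,\chi_k
=\frac{e^{1/(\eta+1)}}q\big(\cosh(\eta'b^2)-1\big)\le\frac{e(\eta b)^4}q .
\]
The last step uses $\eta b\le60N\Delta/d\le1$, which holds for small $c_0$. Summing over coordinates,
\[
\log(1+\chi^2(Q'\|Q))\le\frac{CN^4\Delta^4}{d^2\bar N}
=C\max\bigg\{\frac{N^3\Delta^4}{d^2},\frac{N^4\Delta^4}{d^3}\bigg\}\le Cc_0^3\,t\le\frac t{20}
\]
for small $c_0$. \qed

\subsection{Proof of Proposition~\ref{prop:recovery}}

Let $Y$ denote all the available information, and let $m_j=\E[\eps_j|Y]$. Pinsker's inequality and the independence of the signs give
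\begin{equation}\label{eq:info}
\sum_j\E m_j^2\le2\sum_jI(\eps_j;Y)\le2I(\eps;Y).
\end{equation}
The Kullback--Leibler divergence of $\Prob^p_\eps$ from $\Prob^p_0$ is at most $pb^2$. So $n$ observations carry mutual information at most $npb^2$, and the extra bit adds at most $\log2$. The Bayes excess risk equals $\frac{pb}{4d}\sum_j(1-\E m_j^2)$. Substitute $pb=4\Delta$ and $pb^2=16\Delta^2/v$. \qed

\subsection{Proof of Proposition~\ref{prop:nogap}}

Draw $w\sim\cN(0,\rho^2\Id_{d-1})$ once. Under both distributions let $x=(\xi,\ip w\xi+\zeta)$, where $\xi\sim\cN(0,\Id_{d-1})$ and $\zeta\sim\cN(0,1)$ are independent. Let $\omega\sim\cN(0,1)$ be independent noise. The matching label is $y=\omega$, and the mismatched label is $y=\sqrt\Delta\,\zeta+\sqrt{1-\Delta}\,\omega$. Then $\theta^*=0$ and $\bar\theta=\sqrt\Delta\,(-w,1)$, and both excess risks equal $\Delta$.

Stack the $n_0+n_1\le d-1$ vectors $\xi$ as the rows of a matrix $X$. Almost surely $XX^\top$ is invertible. Given $X$, the labels and the vector $\vec\zeta$ of all the $\zeta$'s, the last coordinates of the $x$'s have law $\cN(\vec\zeta,\rho^2XX^\top)$. Its total variation distance from $\cN(0,\rho^2XX^\top)$ tends to zero as $\rho\to\infty$. Under either hypothesis, the labels are i.i.d.~standard normal and independent of $X$. By dominated convergence, the total variation distance between the laws of the data under $\cH_0$ and $\cH_1$ tends to zero. \qed

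\section{Proof of Theorem~\ref{th:verify}}

For a fixed message, put $\mu=\E w(z)$, $\nu=\E y_1=\bM^{-1/2}(\mu-\wh\mu)$, $\bXi=\E[y_1y_1^\top]$ and $F=\|\bXi\|_F^2$. By construction,
\[
\ip{w(z)}{u_\theta}=\frac1N\sum_j\ip{g(\vartheta_j,z)}{\vartheta_j-\theta}\in[-1,1].
\]
By \eqref{eq:john}, $\|w(z)\|^2\le2$ and $\|u_\theta\|^2\le D$. Convexity then gives the first of the following bounds, and the definition of $\bM$ gives the other two:
\begin{equation}\label{eq:cert}
L(\wh\theta)-\min_\Theta L\le\Gamma(\mu),\qquad u_\theta^\top\bM u_\theta\le2,\qquad\|y_i\|^2\le8D .
\end{equation}
By \eqref{eq:hoeff}--\eqref{eq:zeta},
\begin{equation}\label{eq:varU}
\E U=\|\nu\|^2,\qquad\Var[U]\le\frac{4\|\nu\|^2\sqrt F}n+\frac{4F}{n^2},\qquad\E V=F .
\end{equation}

\step1 \emph{Soundness.} Fix a message for which $\wh\theta$ is not $\Delta$-optimal and $\Gamma(\wh\mu)\le\Delta/2$. By \eqref{eq:cert}, some $\theta$ has $\ip{\mu-\wh\mu}{u_\theta}>\Delta/2$. The Cauchy--Schwarz inequality then gives $\|\nu\|^2\ge\Delta^2/8$.

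If $F\le2000D$, then \eqref{eq:varU} and Chebyshev's inequality give
\[
\Prob[U\le\Delta^2/16]\le\frac{4\Var[U]}{\|\nu\|^4}\le C\bigg(\frac{\sqrt D}{n\Delta^2}+\frac D{n^2\Delta^4}\bigg)\le0.05 .
\]
If $F>2000D$, apply \eqref{eq:hoeff} to the kernel $\ip y{y'}^2$. By \eqref{eq:cert},
\[
\zeta_1=\E(y^\top\bXi y)^2\le8D\|\bXi\|\,\E[y^\top\bXi y]\le8DF^{3/2},\qquad\zeta_2\le64D^2F .
\]
Hence
\[
\Prob[V\le1000D]\le\frac{4\Var[V]}{F^2}\le C\bigg(\frac D{n\sqrt F}+\frac{D^2}{n^2F}\bigg)\le C\bigg(\frac{\sqrt D}n+\frac D{n^2}\bigg)\le0.05 .
\]

\step2 \emph{Completeness.} Let the message be i.i.d.~from $\Prob$. The standard regret bound for projected subgradient descent, together with \eqref{eq:john}, gives
\[
\frac1N\sum_j\ip{g(\vartheta_j,z_j')}{\vartheta_j-\theta}\le\sqrt{d/N}\qquad\text{for all }\theta\in\Theta .
\]
The vectors $\xi_j=\E_z[g(\vartheta_j,z)]-g(\vartheta_j,z_j')$ are martingale differences with $\E\|\xi_j\|^2\le1$, and
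\[
\Gamma(\mu)\le\sqrt{d/N}+\frac1N\sum_j\ip{\xi_j}{\vartheta_j-\vartheta_1}+\sqrt d\,\Big\|\frac1N\sum_j\xi_j\Big\| .
\]
Thus $\E\Gamma(\mu)\le2\sqrt{d/N}$. Also $\Gamma(\mu)\ge0$ by \eqref{eq:cert}.

Let $\bS=\E_z[ww^\top]$. The points $z_j''$ are independent of the function $w$, so $\E\|\wh\mu-\mu\|^2\le2/N$ and $\E\|\wh\bS-\bS\|_F^2\le4/N$. We have $\bM\succeq\Id/D$, $\bM\succeq\wh\bS$, and $\bXi\preceq\bM^{-1/2}\bS\bM^{-1/2}+\nu\nu^\top$. Therefore
\[
\Gamma(\wh\mu)\le\Gamma(\mu)+\sqrt D\|\wh\mu-\mu\|,\qquad
\|\nu\|^2\le D\|\wh\mu-\mu\|^2,\qquad
\sqrt F\le\sqrt D+D\|\wh\bS-\bS\|_F+\|\nu\|^2 .
\]
By Markov's inequality and $N\ge Cd/\Delta^2$, with probability at least $0.99$ we have $\Gamma(\wh\mu)\le\Delta/2$, $\|\nu\|^2\le\Delta^2/32$ and $F\le9D$. For such a message, $\Prob[V>1000D]\le0.009$ by Markov's inequality, and $\Prob[U>\Delta^2/16]\le0.01$ by \eqref{eq:varU}. This proves (i).

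\step3 \emph{Optimality.} Take $\Theta=[-\frac12,\frac12]^d$, $\ell(\theta,z)=-y\ip x\theta$, and the laws $\Prob^1_\eps$ with $b=4\Delta$ and $\eps$ uniform on $\{\pm1\}^d$. A model $\theta$ is $\Delta$-optimal exactly when $\ip\eps\theta\ge d/4$.

Let $\wh\theta\in\Theta$ be any randomized function of $k$ observations. By \eqref{eq:info}, $\E\ip\eps{\wh\theta}/d\le\frac12\sqrt{2kb^2/d}$. Markov's inequality for the nonnegative variable $\frac12+\ip\eps{\wh\theta}/d$ gives
\begin{equation}\label{eq:learn}
\Prob[\wh\theta\text{ is $\Delta$-optimal}]\le\tfrac23+\tfrac23\sqrt{2kb^2/d}.
\end{equation}
By (i) and (ii), an honest execution outputs a $\Delta$-optimal model with probability at least $0.9$. So it uses at least $cd/\Delta^2$ observations in total.

Now let $n\le c\sqrt d/\Delta^2$. Let a dishonest \learner{} run the honest strategy on data that it simulates from $\Prob^1_0$. The outcome is then a randomized function of the trusted sample alone. If that sample came from $\Prob^1_0$, \auditor{} would accept with probability at least $0.95$. By \eqref{eq:paninski}, for small $c$, \auditor{} still accepts with probability at least $0.9$ under $\Prob^1_\eps$, on average over $\eps$. By \eqref{eq:learn} with $k=n$, a $\Delta$-optimal model is accepted with probability at most $0.7$. Hence (ii) fails for some $\eps$. \qed

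\end{document}
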